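# A short proof of absolute continuity for guided proposals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion $X$ conditioned on $LX_T=v$ can be simulated by reweighting the paths of a guided proposal. Bierkens, van der Meulen and Schauer (2020) justified this for elliptic and hypo-elliptic diffusions. We give a short proof of their theorem. Near time $T$, the weight is dominated by the square root of the maximum of a positive martingale, so the limit $t\uparrow T$ follows by dominated convergence. The proof needs no upper bound on the transition densities of $X$ and no growth condition on the scaling matrix, and both hypotheses can be removed from the theorem.

## 1. Introduction

Consider the $\mathbb R^d$-valued solution of
$$dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=x_0,\qquad t\in[0,T],\tag{1}$$
where $W$ is a Wiener process in $\mathbb R^{d'}$ and $a=\sigma\sigma'$ may be singular. Fix an $m\times d$ matrix $L$ of rank $m$ and a vector $v\in\mathbb R^m$. Conditioning on $LX_T=v$ adds $a\nabla\log\rho$ to the drift, where $\rho(t,x)$ is the likelihood of the observation given $X_t=x$. A *guided proposal* replaces this unknown function by its counterpart $\tilde\rho$ for a linear diffusion.

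Before time $T$, Girsanov's theorem relates the law $\mathbb P^\star$ of the conditioned process to the law $\mathbb P^\circ$ of the proposal. At time $T$ both drifts are singular. The main theorem of Bierkens, van der Meulen and Schauer (2020), cited below as BMS, says that nevertheless
$$\frac{d\mathbb P_T^\star}{d\mathbb P_T^\circ}=\frac{\tilde\rho(0,x_0)}{\rho(0,x_0)}\,\Psi_T,\qquad \Psi_t=\exp\Big(\int_0^t\mathcal G(u,X_u)\,du\Big),\tag{2}$$
for an explicit function $\mathcal G$. Our purpose is to prove (2) more simply.

### 1.1. Literature review

Delyon and Hu (2006) proved absolute continuity for proposals with a Brownian-bridge drift. Guided proposals are due to Schauer, van der Meulen and van Zanten (2017), who obtained (2) for uniformly elliptic diffusions with $L=I$. BMS adapted that proof to hypo-elliptic diffusions and general $L$.

Corstanje, van der Meulen and Schauer (2023) extended the method to general Markov processes, using the exponential change of measure of Palmowski and Rolski (2002). They also relaxed the restrictions of BMS on the dynamics. Their general theorem rests on the truncation described in Section 1.2, and has the removal of the truncation among its hypotheses.

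Pieper-Sethmacher, van der Meulen and van der Vaart (2025) follow the main steps of BMS in infinite dimensions, assuming a two-sided comparison of $\rho$ and $\tilde\rho$. Van der Meulen (2026) conditions on a ray, for constant $\sigma$ and a bounded nonlinearity in its range. Ruzayqat and Awadelkarim (2026) construct other proposals, with bounded weights, for elliptic equations.

### 1.2. Review of the proof in BMS

Besides conditions on the coefficients, Theorem 2.14 of BMS assumes
$$p(s,x;t,y)\le C\,\tilde p(s,x;t,y)\qquad\text{for all }0\le s<t<T\text{ and }x,y\in\mathbb R^d,\tag{3}$$
where $p$ and $\tilde p$ are the transition densities of $X$ and of the linear diffusion. The proof has four parts.

1. An almost sure rate of approach to the endpoint is derived from an Itô expansion of a quadratic form, exponential martingale inequalities, the Borel–Cantelli lemma and a nonlinear Gronwall inequality.
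2. Paths are stopped when they exceed $k$ times this rate, which makes the weight bounded.
3. The stopped paths are shown to contribute nothing as $k\to\infty$, by (3) and Gaussian estimates at the stopping time.
4. The limit is identified using Scheffé's lemma, an approximate identity, and (3) once more.

### 1.3. Approach

The density $D_t=d\mathbb P_t/d\mathbb P^\circ_t$ of the *unconditioned* law with respect to the proposal is a positive martingale. Its maximum $\bar D$ therefore has an integrable square root.

Let $V$ be the quadratic form in the exponent of $\tilde\rho$. The formula for $D_t$ bounds $V$ in terms of $\log\bar D$ and $\int|\mathcal G|$. The assumptions on the coefficients bound $|\mathcal G|$ by $1+V$ times an integrable function of time. On a short interval $[s,T)$ these two bounds combine to give
$$\sup_{s\le t<T}\Psi_t\le\xi\sqrt{\bar D},$$
with $\xi$ known at time $s$. This inequality replaces parts 1–3 and the use of Scheffé's lemma.

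Several ingredients come from earlier work. The centring and scaling are those of BMS. Their exponential martingale inequality, used in the manner of Mao (2008), is in essence the maximal inequality for $D$. Corstanje et al. (2023) also use a maximal inequality, for a Lyapunov function. In both cases it serves to show that a supremum is almost surely finite. The new step here is to keep the tail bound on $\bar D$ and turn it into an integrable bound on the weight.

### 1.4. A toy problem

Take $d=1$, $L=1$ and $dX_t=\beta\,dt+dW_t$ with a constant $\beta\neq0$, and guide with Brownian motion. The proposal has drift $\beta+(v-x)/(T-t)$, and $\mathcal G(t,x)=\beta(v-x)/(T-t)$. Integrating the equation of the proposal gives
$$\log\Psi_T=\beta(v-x_0-\beta T-W_T).$$
Hence $\Psi_T$ has mean $e^{\beta(v-x_0)-\beta^2T/2}=\rho(0,x_0)/\tilde\rho(0,x_0)$, in agreement with (2). However,
$$\frac{p(s,x;t,y)}{\tilde p(s,x;t,y)}=e^{\beta(y-x)-\beta^2(t-s)/2}$$
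is unbounded, so (3) fails. In particular, a bounded perturbation of the drift does not imply (3), contrary to Lemma 2.16 of BMS. A proof that avoids (3) thus has a wider scope even among the simplest models.

### 1.5. Outline

Section 2 states the results and Section 3 gives an example. Section 4 proves the bound on the weight, and Section 5 deduces (2). Section 6 contains closing remarks. The appendix gives the routine change of measure before time $T$.

### 1.6. Frequently used notation

For a matrix $A$ we write $A'$, $|A|$ and $\|A\|$ for its transpose, determinant and spectral norm. The symbol $\lesssim$ means inequality up to a deterministic constant.

The laws $\mathbb P$, $\mathbb P^\star$ and $\mathbb P^\circ$ of the original, conditioned and guided processes are defined on $C([0,T),\mathbb R^d)$, with coordinate process $X$ and natural filtration $(\mathcal F_t)$. A subscript $t<T$ denotes restriction to $\mathcal F_t$. We identify $C([0,T],\mathbb R^d)$ with the measurable set of paths that converge as $t\uparrow T$. A law carried by this set gets the subscript $T$.

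## 2. Main results

The auxiliary process solves
$$d\tilde X_t=\tilde b(t,\tilde X_t)\,dt+\tilde\sigma(t)\,dW_t,\qquad \tilde b(t,x)=\tilde B(t)x+\tilde\beta(t),$$
with $\tilde B,\tilde\beta,\tilde\sigma$ continuous on $[0,T]$. Put $\tilde a=\tilde\sigma\tilde\sigma'$, and define $\Phi$ by $\partial_t\Phi(t,s)=\tilde B(t)\Phi(t,s)$ and $\Phi(s,s)=I$.

Let $\lambda$ be $(d-m)$-dimensional Lebesgue measure on $\{w:Lw=v\}$, a unit point mass if $m=d$. Set
$$\rho(t,x)=\int p(t,x;T,w)\,\lambda(dw),\qquad \tilde\rho(t,x)=\int\tilde p(t,x;T,w)\,\lambda(dw).$$
The conditioned process $X^\star$ and the guided proposal $X^\circ$ solve (1) with $b$ replaced by $b+a\nabla\log\rho$ and $b+a\nabla\log\tilde\rho$, respectively.

The following is in force throughout.

**Assumption 2.1.**

(i) The functions $b$ and $\sigma$ are globally Lipschitz.

(ii) The process $X$ has transition densities $p$, understood as usual to satisfy the Chapman–Kolmogorov equations. For each $(s,x)$, the map $(t,y)\mapsto p(s,x;t,y)$ is continuous on $(s,T]\times\mathbb R^d$. The function $\rho$ is positive and $C^{1,2}$ on $[0,T)\times\mathbb R^d$.

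(iii) For $t<T$, the matrix $\int_t^T\Phi(T,u)\tilde a(u)\Phi(T,u)'\,du$ is positive definite.

(iv) The process $X^\circ$ does not explode before time $T$.

### 2.1. Existence of guided proposals

**Remark 2.2.** Part (iv) is needed for $\mathbb P^\circ$ to be defined. It holds when $\sigma$ is bounded, because by (4) below the drift of $X^\circ$ then has linear growth on each $[0,t]$ with $t<T$.

In particular, it holds under (3). Start $X$ and $\tilde X$ from $x$ at time $s$. Then (3) gives $\mathbb E\|X_t-x\|^2\le C\,\mathbb E\|\tilde X_t-x\|^2$. Dividing by $t-s$ and letting $t\downarrow s$ yields $\operatorname{tr}a(s,x)\le C\operatorname{tr}\tilde a(s)$, so $\sigma$ is bounded.

Define
$$L(t)=L\Phi(T,t),\qquad \mu(t)=\int_t^TL(u)\tilde\beta(u)\,du,\qquad M(t)=\Big(\int_t^TL(u)\tilde a(u)L(u)'\,du\Big)^{-1},$$
$$z(t,x)=v-\mu(t)-L(t)x,\qquad V(t,x)=\tfrac12\,z(t,x)'M(t)z(t,x).$$
Given $\tilde X_t=x$, the vector $L\tilde X_T$ is Gaussian with mean $\mu(t)+L(t)x$ and covariance $M(t)^{-1}$. Hence, with a constant $c_L>0$ depending only on $L$,
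$$\tilde\rho=c_L|M(t)|^{1/2}e^{-V},\qquad \tilde r:=\nabla\log\tilde\rho=L(t)'M(t)z,\qquad \tilde H:=-\nabla^2\log\tilde\rho=L(t)'M(t)L(t).\tag{4}$$
The weight $\Psi_t$ is defined as in (2), with
$$\mathcal G=(b-\tilde b)'\tilde r-\tfrac12\operatorname{tr}\big((a-\tilde a)(\tilde H-\tilde r\tilde r')\big).$$

**Lemma 2.3.** For $t<T$, the laws $\mathbb P_t$, $\mathbb P^\star_t$ and $\mathbb P^\circ_t$ are equivalent, and
$$\frac{d\mathbb P^\star_t}{d\mathbb P_t}=\frac{\rho(t,X_t)}{\rho(0,x_0)},\qquad \frac{d\mathbb P_t}{d\mathbb P^\circ_t}=D_t:=\frac{\tilde\rho(0,x_0)}{\tilde\rho(t,X_t)}\,\Psi_t.\tag{5}$$

This known consequence of Girsanov's theorem is proved in Appendix A. It shows that $D$ is a positive continuous $\mathbb P^\circ$-martingale with $D_0=1$. Put $\bar D=\sup_{t<T}D_t\ge1$. Doob's maximal inequality states that $\mathbb P^\circ(\bar D>c)\le1/c$ for $c>0$, and therefore
$$\mathbb E^\circ\sqrt{\bar D}=1+\int_1^\infty\mathbb P^\circ(\bar D>c^2)\,dc\le2.\tag{6}$$

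### 2.2. Behaviour of the weight near the endpoint

**Assumption 2.4.** There are $t_0\in[0,T)$, $\alpha\in(0,1]$, positive constants $\bar c,c_1,c_2,c_3$ and invertible diagonal $m\times m$ matrices $\Delta(t)$ with the following property. Writing $L_\Delta=\Delta(t)L(t)$ and $M_\Delta=\Delta(t)^{-1}M(t)\Delta(t)^{-1}$, we have on $[t_0,T)\times\mathbb R^d$
$$\begin{aligned}
\|M_\Delta\|&\le\bar c\,(T-t)^{-1},&\qquad \|L_\Delta(b-\tilde b)\|&\le c_1,\\
\operatorname{tr}(L_\Delta aL_\Delta')&\le c_2,& \|L_\Delta(a-\tilde a)L_\Delta'\|&\le c_3(T-t)^\alpha.
\end{aligned}$$

**Proposition 2.5.** Suppose Assumption 2.4 holds.

(i) There are constants $s_0<T$ and $K$ such that, for every $s\in[s_0,T)$,
$$\int_s^T|\mathcal G(u,X_u)|\,du\le K+\tfrac12|\log\Psi_s|+\tfrac12\log\bar D.\tag{7}$$
In particular, $\mathbb P^\circ$-almost surely $\Psi_t\to\Psi_T\in(0,\infty)$ as $t\uparrow T$.

(ii) $\mathbb P^\circ$-almost surely,
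$$\limsup_{t\uparrow T}\frac{V(t,X_t)}{\log(1/(T-t))}\le\frac{\bar c\,c_2}{2},\tag{8}$$
the limit $X_T=\lim_{t\uparrow T}X_t$ exists, and $LX_T=v$.

### 2.3. Absolute continuity

**Theorem 2.6.** Under Assumptions 2.1 and 2.4, the processes $X^\star$ and $X^\circ$ extend continuously to $[0,T]$. Their laws are equivalent, and
$$\frac{d\mathbb P_T^\star}{d\mathbb P_T^\circ}=\frac{\tilde\rho(0,x_0)}{\rho(0,x_0)}\,\Psi_T.$$

**Remark 2.7.** This contains Theorem 2.14 of BMS. Parts (i)–(iii) of Assumption 2.1 follow from their standing assumptions, and (iv) follows from (3) by Remark 2.2. Assumption 2.4 is their Assumption 2.7 without the lower bound $\lambda_{\min}(M_\Delta)\ge\underline c\,(T-t)^{-1}$. Theorem 2.6 requires neither (3) nor their condition $|\Delta(t)|\lesssim(T-t)^{-\delta}$.

If the lower bound does hold, then $\|\Delta(t)z\|^2\le2(T-t)V/\underline c$. So (8) also recovers the rate in their Proposition 2.8, with constant $(\bar c\,c_2/\underline c)^{1/2}$.

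## 3. A tractable hypo-elliptic model

**Example 3.1.** As in Example 3.2 of BMS, let
$$dX_{t,1}=X_{t,2}\,dt,\qquad dX_{t,2}=\beta(t,X_t)\,dt+\gamma\,dW_t,\qquad L=[\,1\ \ 0\,],$$
with $\beta$ bounded and Lipschitz and $\gamma\ne0$. Let $\tilde X$ be the same model with $\beta=0$. Then $L(t)=[\,1\ \ \ T-t\,]$ and $M(t)=3\gamma^{-2}(T-t)^{-3}$. For $\Delta(t)=(T-t)^{-1}$ we find
$$M_\Delta=3\gamma^{-2}(T-t)^{-1},\qquad L_\Delta(b-\tilde b)=\beta,\qquad L_\Delta aL_\Delta'=\gamma^2,\qquad a=\tilde a.$$
Theorem 2.6 therefore applies whenever Assumption 2.1(ii) holds.

This includes a nonzero constant $\beta$. In that case $p$ and $\tilde p$ are Gaussian densities with equal covariances and different means, so (3) fails.

## 4. Proof of Proposition 2.5

### 4.1. Scaling

Define the deterministic functions
$$k(t)=c_1\sqrt{\bar c}\,(T-t)^{-1/2}+m\,\bar c\,c_3(T-t)^{\alpha-1},\qquad \ell(t)=V(0,x_0)+\tfrac12\log\frac{|M(t)|}{|M(0)|}.$$

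**Lemma 4.1.** There is a constant $C$ such that, on $[t_0,T)\times\mathbb R^d$,
$$|\mathcal G|\le k(t)(1+V),\qquad \|\sigma'\tilde r\|^2\le\frac{2\bar c\,c_2V}{T-t},\qquad 0\le\ell(t)\le C+\frac{\bar c\,c_2}{2}\log\frac1{T-t}.$$

*Proof.* Put $N=M_\Delta^{1/2}L_\Delta$ and $y=M_\Delta^{1/2}\Delta z$. By (4), $\tilde r=N'y$, $\tilde H=N'N$ and $\|y\|^2=2V$. With the $m\times m$ matrix $R=N(a-\tilde a)N'$, this gives
$$\mathcal G=y'N(b-\tilde b)-\tfrac12\operatorname{tr}R+\tfrac12\,y'Ry.$$
Assumption 2.4 implies
$$\|N(b-\tilde b)\|\le c_1\sqrt{\bar c}\,(T-t)^{-1/2},\qquad \|R\|\le\bar c\,c_3(T-t)^{\alpha-1},\qquad \operatorname{tr}(NaN')\le\frac{\bar c\,c_2}{T-t}.$$
The first claim follows because $\|y\|\le1+V$ and $|\operatorname{tr}R|\le m\|R\|$. The second follows from $\|\sigma'\tilde r\|^2=y'NaN'y$.

For the third, the derivative of $M(t)^{-1}$ is $-L(t)\tilde a(t)L(t)'$. Hence $2\dot\ell=\operatorname{tr}(\tilde a\tilde H)\ge0$ on $[0,T)$, and $\ell\ge\ell(0)\ge0$. On $[t_0,T)$,
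$$2\dot\ell=\operatorname{tr}(NaN')-\operatorname{tr}R\le\frac{\bar c\,c_2}{T-t}+m\,\bar c\,c_3(T-t)^{\alpha-1}.$$
Integrating gives the upper bound. ∎

### 4.2. The bound on the weight

Take logarithms in the definition (5) of $D_t$ and insert (4). This gives
$$V(t,X_t)=\ell(t)+\log D_t-\log\Psi_t.\tag{9}$$
By Lemma 4.1, $K_0=\int_{t_0}^Tk(u)(1+\ell(u))\,du$ is finite. Choose $s_0\in[t_0,T)$ with $\int_{s_0}^Tk(u)\,du\le\frac13$.

Let $s_0\le s\le t<T$ and put $I=\int_s^t|\mathcal G(u,X_u)|\,du$, which is finite since $t<T$. For $u\in[s,t]$, identity (9) yields
$$V(u,X_u)\le\ell(u)+\log\bar D+|\log\Psi_s|+I.$$
Insert this into $|\mathcal G|\le k(1+V)$ and integrate over $[s,t]$:
$$I\le K_0+\tfrac13\big(\log\bar D+|\log\Psi_s|+I\big).$$
Solving for $I$ and letting $t\uparrow T$ gives (7) with $K=\frac32K_0$. By (6), the right-hand side of (7) is $\mathbb P^\circ$-almost surely finite. This proves (i).

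### 4.3. The endpoint

We work under $\mathbb P^\circ$. By (9) and part (i), $V(t,X_t)-\ell(t)$ is almost surely bounded above. The bound on $\ell$ then gives (8).

The proposal satisfies $dX_t=(b+\sigma\theta_t)\,dt+\sigma\,dW_t$ with $\theta_t=(\sigma'\tilde r)(t,X_t)$. By Lemma 4.1 and (8), $\int_0^T\|\theta_t\|\,dt<\infty$ almost surely.

For $\varphi(x)=\log(1+\|x\|^2)$ we have $\|\nabla\varphi\|\lesssim(1+\|x\|)^{-1}$ and $\|\nabla^2\varphi\|\lesssim(1+\|x\|)^{-2}$. Since $b$ and $\sigma$ grow at most linearly, Itô's formula shows that $\varphi(X_t)$ has a bounded diffusion coefficient and a drift of size $\lesssim1+\|\theta_t\|$. Thus $X$ is almost surely bounded on $[0,T)$.

It follows that the drift of $X$ is integrable on $[0,T)$, and that its local martingale part has finite quadratic variation there. Both parts converge, so $X_T$ exists. Finally, by (8),
$$\|z(t,X_t)\|^2\le2\|M(t)^{-1}\|\,V(t,X_t)\lesssim(T-t)V(t,X_t)\to0.$$
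As $z(t,X_t)\to v-LX_T$, this proves (ii). ∎

## 5. Absolute continuity on the closed interval

### 5.1. Proof of Theorem 2.6

Fix $s\in[s_0,T)$ and a continuous function $f\colon\mathbb R^d\to[0,1]$ with compact support. For $s<t<T$, by (5), Bayes' formula and the Markov property under $\mathbb P$,
$$\begin{aligned}
\tilde\rho(0,x_0)\,\mathbb E^\circ[f(X_t)\Psi_t\mid\mathcal F_s]
&=\mathbb E^\circ[D_t\,f(X_t)\tilde\rho(t,X_t)\mid\mathcal F_s]\\
&=D_s\int f(y)\,p(s,X_s;t,y)\,\tilde\rho(t,y)\,dy.
\end{aligned}\tag{10}$$

Let $t\uparrow T$ along a sequence. By Proposition 2.5, $\mathbb P^\circ$-almost surely $f(X_t)\Psi_t\to f(X_T)\Psi_T$ and
$$0\le f(X_t)\Psi_t\le\xi\sqrt{\bar D},\qquad \xi=\exp\big(K+\tfrac32|\log\Psi_s|\big).$$
The factor $\xi$ is finite and $\mathcal F_s$-measurable, so it can be taken out of the conditional expectation. By (6), conditional dominated convergence then applies to the left-hand side of (10).

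On the right-hand side we use Lemma 5.1 below, for each value of $X_s$ separately, with $g(t,y)=f(y)p(s,X_s;t,y)$ and $t_1=(s+T)/2$. We obtain
$$\tilde\rho(0,x_0)\,\mathbb E^\circ[f(X_T)\Psi_T\mid\mathcal F_s]=D_s\int f(w)\,p(s,X_s;T,w)\,\lambda(dw).$$
Now let $f\uparrow1$ along a sequence. Monotone convergence and (5) give
$$\mathbb E^\circ\Big[\frac{\tilde\rho(0,x_0)}{\rho(0,x_0)}\,\Psi_T\,\Big|\,\mathcal F_s\Big]=D_s\,\frac{\rho(s,X_s)}{\rho(0,x_0)}=\frac{d\mathbb P^\star_s}{d\mathbb P^\circ_s}.$$

Hence $\mathbb P^\star$ and the measure with $\mathbb P^\circ$-density $\tilde\rho(0,x_0)\Psi_T/\rho(0,x_0)$ agree on $\bigcup_{s<T}\mathcal F_s$. This algebra generates the Borel $\sigma$-algebra of $C([0,T),\mathbb R^d)$, so the two measures are equal. The density is almost surely positive, so $\mathbb P^\star$ and $\mathbb P^\circ$ are equivalent. By Proposition 2.5(ii), both are then carried by $C([0,T],\mathbb R^d)$. ∎

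### 5.2. An approximate identity

The remaining lemma concerns only the Gaussian function $\tilde\rho$. It is a variant of Lemma 7 of Schauer et al. (2017).

**Lemma 5.1.** Let $t_1<T$, and let $g$ be continuous with compact support on $[t_1,T]\times\mathbb R^d$. Then
$$\lim_{t\uparrow T}\int g(t,y)\,\tilde\rho(t,y)\,dy=\int g(T,w)\,\lambda(dw).$$

*Proof.* Given $\tilde X_t=y$, we have $\tilde X_T=\Phi(T,t)y+\eta_t$. The Gaussian vector $\eta_t$ does not depend on $y$ and tends to $0$ in probability as $t\uparrow T$. Fubini's theorem and the substitution $e=w-\Phi(T,t)y$ give
$$\int g(t,y)\,\tilde\rho(t,y)\,dy=\mathbb E\,J(t,\eta_t),\qquad J(t,e)=|\Phi(t,T)|\int g\big(t,\Phi(t,T)(w-e)\big)\,\lambda(dw).$$
The last integrand is bounded and continuous, and it vanishes for $w$ outside a ball of fixed radius around $e$. Such balls have uniformly bounded $\lambda$-measure, so $J$ is bounded and continuous. Therefore $\mathbb E\,J(t,\eta_t)\to J(T,0)$, which is the claim. ∎

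## 6. Discussion

### 6.1. Why no density bound is needed

An almost sure rate under $\mathbb P^\circ$ does not prevent the weighted measures $\Psi_t\,d\mathbb P^\circ$ from placing mass on exceptional paths. BMS exclude this by estimates under $\mathbb P$, which is where (3) enters. Inequalities (6) and (7) exclude it directly under $\mathbb P^\circ$. The passage to the limit then uses only the continuity of $p$, for one starting point at a time.

### 6.2. State-dependent diffusion coefficients

Assumption 2.4 requires $L_\Delta(a-\tilde a)L_\Delta'$ to tend to zero uniformly in $x$, as in BMS. If it vanishes only on $\{Lx=v\}$, then $|\mathcal G|$ need not be bounded by an integrable function of time multiplied by $1+V$. The argument of Section 4.2 then does not apply, and we make no claim about that case.

## Appendix A. Change of measure before time $T$

*Proof of Lemma 2.3.* We use the exponential change of measure, as in Palmowski and Rolski (2002) and Corstanje et al. (2023). Let $\mathcal K=\partial_t+b'\nabla+\frac12\operatorname{tr}(a\nabla^2)$. For $h\in\{\rho,\tilde\rho\}$ and $X$ solving (1), put
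$$E^h_t=\frac{h(t,X_t)}{h(0,x_0)}\exp\Big(-\int_0^t\frac{\mathcal Kh}{h}(u,X_u)\,du\Big).$$
By Itô's formula, $dE^h_t=E^h_t\,(\sigma'\nabla\log h)'\,dW_t$.

Fix $t<T$, and let $\tau_n$ be the exit time from the ball of radius $n$. Up to time $t\wedge\tau_n$, the vector $\sigma'\nabla\log h$ is bounded. By Girsanov's theorem, under the measure with density $E^h_{t\wedge\tau_n}$, the process $X$ solves the equation with drift $b+a\nabla\log h$ up to that time. This equation has locally Lipschitz coefficients, so its solution $X^h$, stopped at that time, is unique in law. Restricting to $\{\tau_n>t\}$ and letting $n\to\infty$, we get
$$\Pr\big(X^h\text{ has not exploded by time }t,\ X^h\in A\big)=\mathbb E[E^h_t\mathbf 1_A],\qquad A\in\mathcal F_t.\tag{11}$$

For $h=\rho$, the Chapman–Kolmogorov equations show that $\rho(t,X_t)$ is a martingale. Its finite variation part therefore vanishes, and $E^\rho_t=\rho(t,X_t)/\rho(0,x_0)$. This has mean one, so (11) shows that $X^\star$ does not explode before $T$ and gives the first formula in (5).

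For $h=\tilde\rho$, differentiate (4) using $\partial_tz=L(t)\tilde b$ and $\dot M=ML(t)\tilde aL(t)'M$:
$$\frac{\partial_t\tilde\rho}{\tilde\rho}=-\tilde b'\tilde r+\tfrac12\operatorname{tr}\big(\tilde a(\tilde H-\tilde r\tilde r')\big),\qquad \frac{\nabla\tilde\rho}{\tilde\rho}=\tilde r,\qquad \frac{\nabla^2\tilde\rho}{\tilde\rho}=\tilde r\tilde r'-\tilde H.$$
Thus $\mathcal K\tilde\rho=\mathcal G\tilde\rho$ and $E^{\tilde\rho}_t=1/D_t$. By (11) and Assumption 2.1(iv), $d\mathbb P^\circ_t/d\mathbb P_t=1/D_t$. Both densities are positive, so the three laws are equivalent. ∎
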